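\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{mth}{Main Theorem}
\newtheorem{teo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{afir}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\bL}{\mathbf L}

\begin{document}

\title{Robust transitivity of volume expanding endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lizana and Pujals proved that a volume expanding map of the torus with dense pre-orbits is robustly transitive, provided it satisfies three additional geometric conditions. We show that outside a closed nowhere dense set of maps no additional condition is needed. On any closed manifold there is a $C^1$ open and $C^\infty$ dense set of volume expanding maps in which density of the pre-orbits implies $C^1$ robust topological mixing. Every map in this set has finitely many transitive attractors; they have nonempty interior and attract an open and dense set of points.
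\end{abstract}

\maketitle

\section{Introduction}

Given a dynamical property, one would like to recognize the systems that keep it under every small perturbation. We consider this problem for the transitivity of non-invertible maps.

For diffeomorphisms, $C^1$ robust transitivity forces a dominated splitting \cite{BDP}, and the known criteria rely on that splitting. See \cite{PS}, and \cite{CP} for a recent dichotomy between robust transitivity and trapping regions for partially hyperbolic diffeomorphisms with one-dimensional center.

Lizana and Pujals \cite{LP} showed that endomorphisms behave differently. A robustly transitive local diffeomorphism may robustly have no splitting, and in that case it must expand volume. Conversely, they proved that a volume expanding map of $\mathbb T^n$ with dense pre-orbits is robustly transitive under three further hypotheses. The map should be expanding outside an open set of diameter less than one. Every long arc outside this set should contain a point whose orbit avoids a neighborhood of the set. The complement of that neighborhood should be contained in its own image. They conjectured that the torus can be replaced by any manifold carrying an expanding map.

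Further results are known on $\mathbb T^2$: examples in many homotopy classes \cite{HG}, transitivity of area preserving maps whose linear part has no eigenvalue $\pm1$ \cite{A}, and a criterion for partially hyperbolic maps with large Jacobian \cite{AR}. On the ergodic side, generic partially hyperbolic surface endomorphisms have finitely many physical measures \cite{T2}, and stably ergodic endomorphisms are constructed in \cite{ACS,A2}. The examples of \cite{ACS} show that a volume expanding map can have no dominated splitting and a negative Lyapunov exponent almost everywhere, in a persistent way. A general criterion therefore cannot rest on a splitting, nor on expansion in all directions.

The question raised by \cite{LP} is how much has to be added to volume expansion and density of the pre-orbits in order to get robust transitivity. We prove that, for an open and dense set of maps, nothing has to be added.

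Throughout, $M$ is a closed connected manifold of dimension $n\ge2$, and $J_f=|\det Df|$.

\begin{defi}
A $C^1$ map $f:M\to M$ is \emph{volume expanding} if $J_f>1$ everywhere for some Riemannian metric. Equivalently, for any metric, $J_{f^k}>1$ for some $k\geq1$. Such maps are coverings, and they form a $C^1$ open set.
\end{defi}

\begin{defi}
The map $f$ has \emph{dense pre-orbits} if $\bigcup_{k\ge0}f^{-k}(x)$ is dense for every $x\in M$. It is \emph{topologically mixing} if, for all nonempty open sets $U,V$, we have $f^k(U)\cap V\ne\emptyset$ for all large $k$. A property holds \emph{$C^1$ robustly} at $f$ if it holds for every $C^1$ map in a $C^1$ neighborhood of $f$.
\end{defi}

\begin{mth}
There is a $C^1$ open set $\cG$ of volume expanding maps of $M$, which is $C^r$ dense among the volume expanding $C^r$ maps for every $1\le r\le\infty$, such that every $f\in\cG$ with dense pre-orbits is $C^1$ robustly topologically mixing. In particular, such an $f$ is $C^1$ robustly transitive.
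\end{mth}

Nothing is assumed about the manifold, the homotopy class, invariant cones, expanding regions or Lyapunov exponents. Neither the restriction to a dense set nor the hypothesis on pre-orbits can simply be removed (section \ref{s:ex}).

The key property in \cite{LP} is that every open set has an iterate containing a ball of fixed radius. The Main Theorem follows from the next result, which says that an asymptotic form of this property is open and dense. It requires no hypothesis on pre-orbits.

\begin{teo}\label{t:irg}
Let $\cG$ be the set of volume expanding maps $f$ for which there are nonempty open sets $O_1,\dots,O_p$, an integer $\tau\ge1$ and a $C^1$ neighborhood $\cV$ of $f$ such that every $g\in\cV$ satisfies:
\begin{enumerate}
\item[(a)] $O_i\subset g^\tau(O_i)$ for each $i$;
\item[(b)] for every nonempty open set $U$ there is $i$ such that every nonempty open set $V\subset O_i$ meets $g^{k\tau}(U)$ for all large $k$.
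\end{enumerate}
Then $\cG$ is $C^1$ open, and it is $C^r$ dense among the volume expanding $C^r$ maps for every $1\le r\le\infty$.
\end{teo}

Theorem \ref{t:irg} has three further consequences, proved in section \ref{s:cor}. Every map in $\cG$ has finitely many transitive attractors, with an open and dense union of basins. Open and densely, a persistently non-dense pre-orbit is the only possible obstruction to robust mixing. Finally, for an open and dense set of maps without dominated splitting, and in the presence of dense pre-orbits, the necessary condition of \cite{LP} is also sufficient.

Two limitations should be stated. We prove robust mixing, whereas under their stronger hypotheses Lizana and Pujals obtain robust density of every pre-orbit. We also keep their standing hypothesis on pre-orbits: we do not prove that it can be replaced by the absence of trapping regions.

\section{Proof of the Main Result}

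The set $\cG$ is open by its definition, and smooth maps are dense in every $C^r$ topology. So for Theorem \ref{t:irg} it suffices to prove $C^\infty$ density, which is a local question.

We fix a metric with $\vol(M)=1$, constants $1<\sigma<2\le\Lambda$ and $\rho_0>0$, and a connected $C^1$ open set $\cU$ of maps $g$ such that
\[
J_g>\sigma,\qquad \|Dg\|<\Lambda,\qquad\|(Dg)^{-1}\|<\Lambda,
\]
and such that distinct points with the same image are at least $\rho_0$ apart. Every volume expanding map lies in such a set. It follows that
\begin{equation}\label{e:sep}
\text{distinct points of }g^{-k}(x)\text{ are at least }\rho_0\Lambda^{-k}\text{ apart.}
\end{equation}
We put $\alpha=\log\sigma/\log\Lambda\in(0,1)$.

A \emph{backward path} of $g$ is a sequence $x_0,\dots,x_k$ with $g(x_t)=x_{t-1}$. The transfer operator
\[
L_gu(x)=\sum_{g(y)=x}\frac{u(y)}{J_g(y)}
\]
is positive and preserves integrals. We write $H^a$ for the Sobolev space of order $a\in(0,1)$ and $\|\cdot\|$ for its norm and the associated operator norms. The letters $C,c$ denote positive constants that do not depend on the small scale $r$ introduced below.

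\subsection{Sketch of the Proof}

If $u\ge0$ is supported in $U$, then $L_g^ku$ is supported in $g^k(U)$. Our aim is thus to show that such iterates become positive on most of a fixed open set.
\begin{enumerate}
\item For a generic smooth map $f$, certain sums over backward paths grow no faster at the worst point than on average (Proposition \ref{p:gen}). In particular $f$ is virtually expanding in the sense of Tsujii \cite{T3}, so $L_f$ is quasi-compact on some $H^a$.
\item If $g$ is only $C^1$, then $L_g$ need not act on $H^a$. We replace it by an operator with the same supports that does. After inserting cutoffs, we get finitely many operators with a spectral gap, for all $g$ near $f$ (Proposition \ref{p:gap}).
\item The leading eigenfunctions might vanish on dense open sets. A second perturbation produces open sets $O_i$ in which \emph{every} point has many preimages that lie again in $O_i$ (Proposition \ref{p:cov}). This condition is $C^1$ open.
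\item The mass carried by these preimages decays more slowly than the error term in the spectral gap. Hence the eigenfunctions cannot vanish on an open subset of $O_i$, and Theorem \ref{t:irg} follows.
\end{enumerate}

Several ideas are borrowed. Perturbing many inverse branches independently, and then taking a union bound over a fine net, goes back to Tsujii \cite{T1,T2}. Step (3) adapts the probabilistic construction of recurrent compact sets by Moreira and Yoccoz \cite{MY}. Step (2) is in the spirit of the stability theorem of Keller and Liverani \cite{KL}; see \cite{DD} for a related use of Sobolev spaces in random dynamics.

\subsection{Random Perturbations}\label{ss:rand}

Fix an integer $q\ge2$. For small $r>0$ put $\bar r=r^{q+1}$, and choose a maximal $r/2$-separated subset of $M$. Its points are called \emph{centers}. Let $\xi:\mathbb R^n\to[0,1]$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. In normal coordinates at a center $c$, define
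\[
\phi_c(v)=v+\xi(v/r)\,(b_c+A_cv).
\]
The entries of the vectors $b_c$ and of the matrices $A_c$ are independent and uniformly distributed in $[-\bar r,\bar r]$. We call $(b_c,A_c)$ the \emph{variable} of $c$. Let $\phi$ be the composition of all the $\phi_c$, in a fixed order. It acts on the unit cotangent bundle $S^*M$ by pushing forward and normalizing; we call this action $\hat\phi$.

\begin{lema}\label{l:rand}
There is $C_*$ such that, for small $r$:
\begin{enumerate}
\item $\phi$ is $O(r)$-close to the identity in the $C^q$ topology and moves points by at most $C_*\bar r$. Its germ at $y$ depends only on the variables of the centers in $B(y,3r)$.
\item Let $d(y,c)\le r/2$ and $z\in S^*_yM$, and fix all variables except that of $c$. Then the law of $\phi(y)$ has density at most $C_*\bar r^{-n}$, and the law of $\hat\phi(z)$ has density at most $C_*\bar r^{-2n}$.
\end{enumerate}
\end{lema}

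\begin{proof}
Each $\phi_c$ is $O(r)$-close to the identity in $C^q$ and moves points by $O(\bar r)$. A ball of radius $3r$ contains a bounded number of centers. This gives (1).

For (2), write $\phi=\phi''\circ\phi_c\circ\phi'$. Near $\phi'(y)$ the map $\phi_c$ is affine. Given $A_c$, the image point is uniformly distributed in a cube of side $2\bar r$. The direction of the image covector is determined by $A_c$, and its law has density $O(\bar r^{-(n-1)})$. Finally, $\phi''$ is $C^2$-close to the identity, so it changes these densities by a bounded factor.
\end{proof}

We perturb a map $f$ by setting $g=f\circ\phi^{-1}$. Then $g^{-1}(x)=\phi(f^{-1}(x))$.

\subsection{Uniform Bounds Along the Pre-orbits}

For $s\ge0$ and $z=(x,\eta)\in S^*M$, let
\[
B^g_k(z)=\sum_{g^k(y)=x}\frac{1}{J_{g^k}(y)\,\|(D_yg^k)^*\eta\|^{s}},
\qquad
P_s(g)=\inf_{k\ge1}\frac1k\log\sup_zB^g_k(z).
\]
We call each term of the sum the \emph{weight} of the corresponding backward path. The path carries $z$ to the unit covector in the direction of $(D_yg^k)^*\eta$, and weights multiply under concatenation. Hence $\sup B_k^g$ is submultiplicative, the infimum is a limit, and $P_s$ is upper semicontinuous in the $C^1$ topology. For $s=0$ we have $B_k^g=L_g^k1$.

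Fix $s_0\in(0,1/2)$ such that $\Lambda^{s_0}/\sigma<\sigma^{-s_0/n}$.

\begin{prop}\label{p:gen}
For each $s\in[0,s_0]$, the maps $f$ with $P_s(f)\le-\frac sn\log\sigma$ form a residual subset of the smooth maps in $\cU$.
\end{prop}

\begin{proof}
Put $P_*=-\frac sn\log\sigma$ and $\gamma=\log\sigma-s\log\Lambda$, so that $\gamma+P_*>0$. A path of length $m$ has weight at most $e^{-\gamma m}$.

Since $s<1$, the average of $\|A^*\eta\|^{-s}$ over unit covectors $\eta$ is at most $C\|A\|^{-s}$. Moreover $\|Dg^k\|\ge\sigma^{k/n}$. Changing variables, we get
\begin{equation}\label{e:avg}
\int_{S^*M}B_k^g\le Ce^{P_*k}\qquad\text{for all }g\in\cU.
\end{equation}

Let $\cV$ be the set of smooth maps in a nonempty $C^q$ open subset of $\cU$, and let $P=\inf_{\cV}P_s$. By semicontinuity it is enough to prove that $P\le P_*$. Suppose that $P>P_*$. Let $K$ be a large integer, to be chosen in terms of $q$, $\cU$ and $P-P_*$ only, and set
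\[
\delta=\min\Big\{\frac{P-P_*}2,\ \frac{\gamma+P}{2K}\Big\},\qquad \varepsilon=\delta/2 .
\]
Choose $f\in\cV$ with $P_s(f)<P+\varepsilon$. By submultiplicativity, all $g$ in a $C^1$ neighborhood of $f$ satisfy
\begin{equation}\label{e:apriori}
\sup B_t^g\le Ce^{(P+\varepsilon)t}\qquad\text{for all }t\ge0.
\end{equation}
Let $g=f\circ\phi^{-1}$. For small $r$ this map lies in $\cV$ and satisfies \eqref{e:apriori}. We will choose $\phi$ so that $P_s(g)<P$, which is a contradiction.

Let $m$ be the largest integer with $\Lambda^m\le r^{-1/8}$, and let $k=Km$. The maps $g$ are bounded in $C^2$, so $\log B^g_{m+k}$ has Lipschitz constant at most $C^{m+k}$. Hence there are an integer $Q$, independent of $r$, and a set $Z\subset S^*M$ with at most $r^{1-Q}$ points, independent of $\phi$, such that
\[
\sup B^g_{m+k}\le2\max_ZB^g_{m+k}.
\]

\smallskip\noindent\emph{Choice of $\phi$.}
Number the $f$-preimages of each point in a measurable way. A word of length $m$ then determines a backward path of $g$ from any given point. A \emph{configuration} consists of a covector $z\in Z$, of $Q$ words of length $m$, and of $Q$ centers $c_1,\dots,c_Q$ at mutual distance greater than $10r$.

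Given a configuration, let $g'$ be obtained from $g$ by setting the variables of $c_1,\dots,c_Q$ equal to zero. Starting from $z$, follow the $i$-th word, using $g'$ for $m-1$ steps and $f$ for the last step. Call the resulting covector $z_i'$. The configuration is \emph{bad} if, for every $i$, the base point of $z'_i$ is within $r/2$ of $c_i$ and
\[
B_k^{g'}(\hat\phi z_i')>\tfrac12e^{(P-\delta)k}.
\]

Condition on the variables of all the other centers. Then $g'$ and the $z_i'$ are fixed. If the base points are as required, the covectors $\hat\phi z_i'$ are independent, with densities at most $C_*\bar r^{-2n}$. By \eqref{e:avg} and Markov's inequality, the configuration is bad with probability at most
\[
\big(C\bar r^{-2n}e^{-(P-P_*)k/2}\big)^Q .
\]
The degree of $f$ is at most $\Lambda^n$, so there are at most $Cr^{-2n}$ choices of a word and a center. We choose $K$ so that $Cr^{-2n}\bar r^{-2n}e^{-(P-P_*)k/2}\le r$ for small $r$. The probability that some configuration is bad is then at most $|Z|r^Q\le r$. Fix $\phi$ for which none is bad.

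\smallskip
Let $z=(x,\eta)\in Z$. We call the points $y\in g^{-m}(x)$ \emph{nodes}, and write $z_y$ for the covector carried to $y$. A node is \emph{heavy} if $B^g_k(z_y)>e^{(P-\delta)k}$.

\begin{afir}\label{c:heavy}
There are at most $m+(2m+1)Q$ heavy nodes.
\end{afir}

Write $y\to y'$ if $d(g^ty,y')\le r^{3/4}$ for some $1\le t\le m$. By \eqref{e:sep} the nodes are $\rho_0r^{1/8}$-separated, so at most $m$ arrows leave each node.

Suppose $y\to y$, with time $t$, and let $l$ be the least multiple of $t$ with $l\ge m$. Then $l<2m$ and
\[
d(y,g^{l-m}x)=d(y,g^ly)\le2m\Lambda^{2m}r^{3/4}\le2mr^{1/2}.
\]
So at most $m$ nodes carry a loop. If the claim fails, we can therefore find $Q$ heavy nodes $y_1,\dots,y_Q$ with no arrows among them and no loops.

Choose centers $c_i$ within $r/2$ of $\phi^{-1}(y_i)$. Consider the configuration formed by $z$, these centers, and the words leading to the $y_i$. Since there are no arrows, the paths from $x$ to the $y_i$ avoid all the balls $B(c_j,4r)$ at times $1,\dots,m-1$. Hence $z_{y_i}=\hat\phi z_i'$.

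Now consider the backward paths of length $k$ from $z_{y_i}$. Those that avoid the balls $B(c_j,4r)$ at all positive times are also paths of $g'$, with the same weights. No path enters one of these balls at a time $1\le t\le m$, because this would give $d(g^ty_j,y_i)\le5r\Lambda^m\le r^{3/4}$, which is an arrow.

For a path that is in $B(c_j,4r)$ at a time $t>m$, the position at time $t-m$ determines the next $m$ steps, by \eqref{e:sep}. Apply \eqref{e:apriori} to the first $t-m$ steps and to the last $k-t$ steps. The total weight of the paths that enter the balls is then at most
\[
CQk\,e^{(P+\varepsilon)(k-m)}e^{-\gamma m}\le\tfrac12e^{(P-\delta)k}
\]
for small $r$, since $(\delta+\varepsilon)K<\gamma+P$. As $y_i$ is heavy, we get $B^{g'}_k(z_{y_i})>\frac12e^{(P-\delta)k}$ for every $i$. The configuration is bad, a contradiction. This proves the claim.

\smallskip
Separating the heavy nodes from the others, and using \eqref{e:apriori}, we obtain for every $z\in Z$
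\[
B^g_{m+k}(z)\le Ce^{(P+\varepsilon)m}e^{(P-\delta)k}+CQm\,e^{-\gamma m}e^{(P+\varepsilon)k}.
\]
Since $\varepsilon<\delta K$ and $\varepsilon K<\gamma+P$, the right side is less than $\frac12e^{P(m+k)}$ for small $r$. Therefore $P_s(g)<P$.
\end{proof}

From now on we fix a smooth map $f\in\cU$ with
\[
P_0(f)\le0,\qquad P_{s_0}(f)<0,
\]
and we write $L=L_f$ and $a=s_0/2$. Such maps are $C^\infty$ dense in $\cU$. It remains to approximate $f$ by elements of $\cG$ in the $C^q$ topology, for an arbitrary $q\ge2$.

The first condition on $f$ gives $L^t1\le C_\varepsilon e^{\varepsilon t}$ for every $\varepsilon>0$. It follows that, for every ball $B$ of radius $\rho$ and every $t\geq 0$,
\begin{equation}\label{e:nc}
L^t1_B\le C_\varepsilon e^{\varepsilon t}\max\{\sigma^{-t},\rho^\alpha\}.
\end{equation}
Indeed, for small $\rho$ let $t_1\le t$ be maximal with $2\rho\Lambda^{t_1}<\rho_0$. Then $f^{t_1}$ is injective on $B$, so $L^{t_1}1_B\le\sigma^{-t_1}$. Now apply $L^{t-t_1}$.

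\subsection{A Spectral Gap for the $C^1$ Perturbations}

We use two known results.

The first is the theorem of Tsujii \cite{T3}: for a smooth self-covering $f$, the essential spectral radius of $L_f$ on $H^a$ is at most $\exp(P_{2a}(f)/2)$. In our case this number is less than one.

The second is the theorem of Lasota, Li and Yorke \cite{LLY}. Suppose that a positive operator $L$ on $L^1$ preserves integrals, and that some compact set attracts the iterates of every probability density. Then there are probability densities $h_1,\dots,h_p$ with disjoint supports, permuted by $L$, and bounded functionals $\nu_i$ on $L^1$, such that $L^k(u-\sum_i\nu_i(u)h_i)\to0$ in $L^1$ for every $u$.

Our operator is an $L^1$ contraction. So on $H^a$ it has no eigenvalue outside the unit disc, and no Jordan block on the unit circle. Since $H^a$ is dense in $L^1$, the $L^1$ unit ball of the finite dimensional peripheral eigenspace attracts all densities, and the second theorem applies. We obtain $\ell\ge1$ and $\theta\in(0,1)$ such that $h_i\in H^a$ and
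\begin{equation}\label{e:dec}
\|L^k-\Pi\|\le C\theta^k\quad\text{for }k\in\ell\mathbb N,\qquad \Pi u=\sum_{i=1}^p\nu_i(u)h_i .
\end{equation}
The $\nu_i$ are positive, $\sum_i\nu_i(u)=\int u$, and $\nu_i(h_j)=\delta_{ij}$. Consequently, if $u$ is supported in $A_i=\{h_i>0\}$, then $\nu_i(u)=\int u$ and $\nu_j(u)=0$ for $j\ne i$.

Given $N\ge1$ and a map $g$ that is $C^1$-close to $f$, let $\Phi(y)$ be the $f^N$-preimage of $g^N(y)$ nearest to $y$. Then $\Phi$ is a diffeomorphism, $C^1$-close to the identity, and $g^N=f^N\circ\Phi$. Define
\[
\bL_gu=L^N(u\circ\Phi^{-1}),\qquad\text{that is,}\qquad
\bL_gu(x)=\sum_{g^N(y)=x}\frac{u(y)}{J_{f^N}(\Phi y)} .
\]
This operator is positive, and $\bL_gu$ vanishes outside $g^N(\supp u)$. It acts on $H^a$ even if $g$ is only $C^1$.

\begin{prop}\label{p:gap}
There is $C_1$, depending only on $f$, with the following property. For every small $\delta>0$ there are smooth functions $\chi_i:M\to[\delta,1]$, an integer $N\in\ell\mathbb N$ with $\delta^{1/(2N)}\ge1/2$, and a $C^1$ neighborhood $\cW\subset\cU$ of $f$, such that for all $g\in\cW$:
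\begin{enumerate}
\item $\bL_gu\ge(1-\delta)L_g^Nu$ for all $u\ge0$, and $\|\bL_g-\Pi\|\le\delta$.
\item For each $i$, the operator $T_{i,g}u=\bL_g(\chi_i\bL_gu)$ satisfies
\[
T_{i,g}^ju=\lambda^j\,\hat\nu(u)\,\hat h+O(4^{-j}\|u\|)\quad\text{in }H^a.
\]
Here $\lambda$, $\hat h$ and $\hat\nu$ are real and depend on $i$ and $g$. Moreover $\hat h\ge0$ and
\[
|\lambda-1|+\|\hat h-h_i\|+\|\hat\nu-\nu_i\|\le C_1\delta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The sets $A_i$ are disjoint. So we can choose $\chi_i$ with $\int\chi_ih_i\ge1-\delta$ and $\int\chi_ih_j\le2\delta$ for $j\ne i$. Then
\[
\Pi(\chi_i\Pi u)=\sum_j\Big(\int\chi_ih_j\Big)\nu_j(u)h_j .
\]
This operator differs from the projection $u\mapsto\nu_i(u)h_i$ by $O(\delta)$.

For $\Phi$ that is $C^1$-close to the identity, the operator $C_\Phi u=u\circ\Phi^{-1}$ is uniformly bounded on $L^2$ and on $H^1$. The norm of $C_\Phi-I$ from $H^1$ to $L^2$ tends to zero as $\Phi\to\mathrm{id}$. By interpolation, $C_\Phi$ is uniformly bounded on $H^a$, and $C_\Phi-I$ tends to zero as an operator from $H^a$ to $L^2$. Now
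\[
\bL_g-\Pi=(L^N-\Pi)C_\Phi+\Pi(C_\Phi-I),
\]
and $\Pi$ is bounded from $L^2$ to $H^a$. Taking first $N$ large and then $\cW$ small, we can make $\|\bL_g-\Pi\|$ as small as we wish, in terms of $\delta$ and the $\chi_i$. We can also make $J_\Phi\ge1-\delta$. This proves (1).

It also shows that $T_{i,g}$ is within $O(\delta)$ of the rank one projection above, with a constant that depends only on $f$. The expansion in (2) follows from the perturbation theory of a simple isolated eigenvalue. Finally, $\hat h\ge0$ because $\hat\nu(h_i)\hat h=\lim_j\lambda^{-j}T_{i,g}^jh_i$ and $\hat\nu(h_i)>0$.
\end{proof}

\subsection{Existence of Regions That Cover Themselves}

For $g\in\cW$ put
\[
S_{i,g}u=L_g^N(\chi_iL_g^Nu).
\]
This operator is defined with the true Jacobian of $g$, and $S_{i,f}=T_{i,f}$.

\begin{prop}\label{p:cov}
Given $q\geq 2$, the following holds if $\delta$ is small enough. There are smooth maps $g\in\cW$, arbitrarily $C^q$-close to $f$, for which one can find $J\ge1$ and nonzero smooth functions $\psi_i:M\to[0,1]$ with
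\begin{equation}\label{e:cov}
S_{i,g}^J\psi_i>2^{-J}\quad\text{at every point of }\supp\psi_i,\qquad i=1,\dots,p.
\end{equation}
\end{prop}

\begin{proof}
\emph{Constants.} Choose $b>0$ such that
\[
(n+2)b<\min\Big\{\frac{\log(1/\theta)}{2\log\Lambda},\ 2a,\ \frac\alpha8\Big\},
\]
and put $\kappa=b\alpha/8$. For small $r$ let
\[
R=r^b,\qquad j=\big\lceil(q+2)(n+3)\log_2(1/r)\big\rceil .
\]
We require $\delta$ to be so small that $(1-C_1\delta)^j\ge r^{\kappa/8}$ for all small $r$. This is a condition on $\delta$ alone. Fix $\delta$, and with it the data of Proposition \ref{p:gap}.

Let $m$ be the largest multiple of $2N$ with $\Lambda^m\le r^{-1/2}$, and put $J=j+m/(2N)$. Let $t_0$ be the largest integer with $\Lambda^{t_0}\le R^{-1/2}$. All the times considered below are $O(\log(1/r))$. So, taking $\varepsilon$ small in \eqref{e:nc}, the factors $e^{\varepsilon t}$ are bounded by any prescribed negative power of $r$.

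\smallskip\noindent\emph{Step 1: where to perturb.}
Let $\hat h_i$ be the eigenfunction of $T_{i,f}$. It is close to $h_i$, so there is $c_0>0$ such that, for every $i$, the function
\[
w_i=\min\{(\hat h_i-c_0)_+,1\}\in H^a
\]
has positive integral on $A_i$. By the Lebesgue density theorem, there is a set $E_i$ of positive measure such that
\[
\int_{A_i\cap B(x,R/2)}w_i\ge cR^n\qquad\text{for all }x\in E_i\text{ and all small }R.
\]

\begin{afir}\label{c:ret}
For small $r$ there are points $x_i\in E_i$ such that the balls $B(x_i,4R)$ are disjoint and their union $\mathbf B$ satisfies $f^t(\mathbf B)\cap\mathbf B=\emptyset$ for $1\le t\le t_0$.
\end{afir}

Let $D_t=\{x:d(f^tx,x)\le R^{1/3}\}$. For fixed $t\geq 1$, the measure of $D_t$ tends to the measure of the set of fixed points of $f^t$. That set is null, because $Df^t$ would be the identity at its density points.

Cover $M$, with bounded overlap, by balls $B$ of radius $R^{1/3}$. By \eqref{e:nc},
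\[
\vol(D_t)\le\sum_B\int_{2B}L^t1_B\le Ce^{\varepsilon t}\max\{\sigma^{-t},R^{\alpha/3}\}.
\]
These two facts show that $\vol\big(\bigcup_{1\le t\le t_0}D_t\big)\to0$ as $r\to 0$.

Next, for a given $x$, consider the points $x'$ such that $d(f^tx,x')\le R^{1/3}$ or $d(f^tx',x)\le R^{1/3}$ for some $0\le t\le t_0$. They form a set of measure at most $Ct_0e^{\varepsilon t_0}R^{n/3}$, which also tends to zero. So we can choose the $x_i\in E_i$ one after the other, outside all these sets. Since $f^t(B(x_i,4R))\subset B(f^tx_i,4R^{1/2})$ for $t\le t_0$, the claim follows.

\smallskip
Two estimates follow from Claim \ref{c:ret} and \eqref{e:nc}. First, the points of $B(x_i,R)$ that visit $\mathbf B$ at some time $1\le t\le m$ have measure at most
\begin{equation}\label{e:fw}
\sum_{t_0<t\le m}\int_{\mathbf B}L^t1_{B(x_i,R)}\le R^{n+\alpha/3}.
\end{equation}
Second, let $z\in\mathbf B$, and give each backward $f$-path of length $2Nj$ from $z$ the weight $1/J_{f^{2Nj}}$. The paths that visit $\mathbf B$ at a positive time have total weight at most
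\begin{equation}\label{e:bw}
\sum_{t_0<t\le2Nj}L^t\big(1_{\mathbf B}\,L^{2Nj-t}1\big)(z)\le R^{\alpha/3}.
\end{equation}

Let $\phi$ be the random diffeomorphism of section \ref{ss:rand}, using only the centers in $\bigcup_iB(x_i,2R)$. It is the identity outside $\bigcup_iB(x_i,3R)$. Let $g=f\circ\phi^{-1}$. We show that, for each $i$, inequality \eqref{e:cov} holds with probability tending to one as $r\to0$. This will prove the proposition.

Fix $i$ and drop it from the notation. Thus $T=T_{i,f}$, $S_g=S_{i,g}$, $h=h_i$, $\nu=\nu_i$, and $\lambda,\hat h,\hat\nu$ are the spectral data of $T$. Everything in Steps 2 and 3 depends on $f$ and $r$, but not on $\phi$.

\smallskip\noindent\emph{Step 2: a large set of points with many good preimages.}
Call $y$ \emph{regular} if
\[
\vol\big\{z\in B(y,(C_*+1)\bar r):\hat h(z)<c_0/2\big\}\le\frac{\bar r^n}{4C_*}.
\]
Since $\hat h\in H^a$, the integral
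\[
\iint\frac{|\hat h(y)-\hat h(z)|^2}{d(y,z)^{n+2a}}\,dy\,dz
\]
is finite. Hence the non-regular points with $\hat h(y)>c_0$ have measure at most $C\bar r^{2a}$.

Call $y$ \emph{good} if it is regular, lies in $B(x_i,R)$, and satisfies $f^t(y)\notin\mathbf B$ for $1\le t\le m$. Let $u$ be the product of $w_i$ and a standard bump function equal to $1$ on $B(x_i,R/2)$ and supported in $B(x_i,R)$. Then
\[
0\le u\le1,\qquad\|u\|\le C/R,\qquad\nu(u)\ge cR^n.
\]
Put $v=L^m(u1_{\rm good})$. We have $\Pi u\ge\nu(u)h$. By \eqref{e:dec}, \eqref{e:fw} and the choice of $b$,
\[
\int(\nu(u)h-v)_+\le C\theta^m/R+C\bar r^{2a}+R^{n+\alpha/3}\le2R^{n+\alpha/3}.
\]

Let $X=\{v\ge\frac12\nu(u)r^\kappa\}$. At a point outside $X$, either $h<r^\kappa$ or $\nu(u)h-v\ge\frac12\nu(u)h$. Therefore
\begin{equation}\label{e:X}
\int_{M\setminus X}h\le r^\kappa+CR^{\alpha/3}\le2r^\kappa .
\end{equation}
Each term in the sum defining $v(x)$ is at most $\sigma^{-m}\le Cr^{\alpha/2}$. It follows that
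\begin{equation}\label{e:many}
\text{every }x\in X\text{ has at least }r^{-\alpha/4}\text{ good preimages under }f^m.
\end{equation}

Put $\rho=\bar r\Lambda^{-m}$. Choose a smooth function $\psi:M\to[0,1]$, equal to $1$ on $X$ and supported in the $\rho$-neighborhood of $X$, with $\|\psi\|_{C^1}\le C/\rho$.

\smallskip\noindent\emph{Step 3: returning to $X$.}
By Proposition \ref{p:gap} and the choice of $j$,
\begin{equation}\label{e:shape}
T^j\psi=\Gamma\hat h+e,\qquad \Gamma=\lambda^j\hat\nu(\psi),\qquad\|e\|_{L^2}\le C4^{-j}/\rho\le\bar r^n .
\end{equation}
We need a lower bound for $\Gamma$. For every function $w$ we have $\int T^jw=\int\chi^{(j)}w$, where
\[
\chi^{(j)}=\prod_{t=0}^{j-1}\chi\circ f^{(2t+1)N}\le1.
\]
Moreover $\int\chi^{(j)}h=\int T^jh\ge\lambda^j/2\ge r^{\kappa/8}/2$. By \eqref{e:X}, it follows that $\int_X\chi^{(j)}h\ge r^{\kappa/8}/4$. The Cauchy--Schwarz inequality now gives
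\[
\int T^j\psi\ge\int_X\chi^{(j)}\ge\|h\|_{L^2}^{-2}\Big(\int_X\chi^{(j)}h\Big)^2\ge cr^{\kappa/4}.
\]
Comparing with \eqref{e:shape}, we get $\Gamma\ge cr^{\kappa/4}$.

Let $Y$ be the set of points $z\in\mathbf B$ at which $T^j\psi(z)\ge2r^\kappa$. The set $\{|e|>r\}$ has measure at most $\bar r^{2n}/r^2=o(\bar r^n)$. So, for every good point $y$,
\begin{equation}\label{e:Y}
\vol\big(B(y,(C_*+1)\bar r)\setminus Y\big)\le\frac{\bar r^n}{2C_*}.
\end{equation}
A backward $f$-path that avoids $\mathbf B$ at all positive times is also a $g$-path, with the same Jacobian. By \eqref{e:bw}, for every choice of $\phi$,
\begin{equation}\label{e:low}
S_g^j\psi(z)\ge T^j\psi(z)-R^{\alpha/3}\ge r^\kappa\qquad\text{for all }z\in Y.
\end{equation}

\smallskip\noindent\emph{Step 4: the random choice.}
Let $\tilde x\in\supp\psi$. Choose $x\in X$ within $\rho$ of $\tilde x$, and lift a shortest path from $x$ to $\tilde x$. In this way each good point $y\in f^{-m}(x)$ gives a point $\tilde y\in f^{-m}(\tilde x)$ with $d(f^t\tilde y,f^ty)\le\bar r$ for $0\le t\le m$.

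The points $f^t\tilde y$, for $t\ge1$, lie outside the support of $\phi$. Hence
\[
\tilde x,\ f^{m-1}\tilde y,\ \dots,\ f\tilde y,\ \phi(\tilde y)
\]
is a backward $g$-path. Its coefficient in $S_g^{m/(2N)}$ is at least
\[
\delta^{m/(2N)}\Lambda^{-nm}\ge\Lambda^{-(n+1)m}\ge r^{(n+1)/2}.
\]
If $\phi(\tilde y)\in Y$ for at least one $y$, then \eqref{e:low} gives
\begin{equation}\label{e:succ}
S_g^J\psi(\tilde x)\ge r^{(n+1)/2+\kappa}\ge r^{n+1}.
\end{equation}

By Lemma \ref{l:rand} and \eqref{e:Y}, each event $\phi(\tilde y)\in Y$ has probability at least $1/2$. By \eqref{e:sep}, the points $\tilde y$ are $\rho_0r^{1/2}$-separated. These events therefore depend on disjoint sets of variables, and are independent. By \eqref{e:many}, inequality \eqref{e:succ} fails with probability at most $2^{-r^{-\alpha/4}}$.

The maps $g$ are bounded in $C^2$ and $J=O(\log(1/r))$. So $S_g^J\psi$ has Lipschitz constant at most $r^{-C}$, uniformly in $\phi$. Apply the previous estimate to the points of a sufficiently fine net in $\supp\psi$, of cardinality polynomial in $1/r$. With probability tending to one, we obtain
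\[
S_g^J\psi\ge r^{n+1}/2>2^{-J}\qquad\text{on }\supp\psi. \qedhere
\]
\end{proof}

\subsection{End of the Proof of Theorem \ref{t:irg}}

Let $C_2=\max_i\|h_i\|$. Take $\delta$ small enough for Proposition \ref{p:cov}, and such that
\[
\delta<\tfrac1{10},\qquad C_1\delta<\tfrac12,\qquad 3C_1C_2\delta<\tfrac1p.
\]
Let $f_1\in\cW$ be a map given by that proposition, as $C^q$-close to $f$ as we wish. We show that $f_1\in\cG$, with
\[
O_i=\{\psi_i>0\},\qquad\tau=2NJ.
\]

Inequality \eqref{e:cov} is a strict inequality on a compact set, and its left side depends continuously on the map in the $C^1$ topology. So it holds for all $g$ in a $C^1$ neighborhood $\cV\subset\cW$ of $f_1$. Let $g\in\cV$.

By \eqref{e:cov}, every point of $O_i$ has a $g^\tau$-preimage in $O_i$. This is property (a).

To prove (b), we first show that the eigenfunctions do not vanish on open subsets of the $O_i$. On nonnegative functions we have $T_{i,g}\ge(1-\delta)^2S_{i,g}\ge\frac23S_{i,g}$. Hence $T_{i,g}^J\psi_i\ge3^{-J}\psi_i$ everywhere, and this inequality can be iterated. Let $\zeta\ge0$ be a nonzero smooth function supported in $O_i$. Then
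\[
\int\zeta\,T_{i,g}^{kJ}\psi_i\ge3^{-kJ}\int\zeta\psi_i\qquad\text{for all }k\ge1.
\]
Let $\hat h$ be the eigenfunction of $T_{i,g}$. If $\int\zeta\hat h$ were zero, the left side would be $O(4^{-kJ})$, by Proposition \ref{p:gap}. This is impossible, so
\begin{equation}\label{e:pos}
\int\zeta\hat h>0 .
\end{equation}

Now let $U$ be a nonempty open set, and let $u_0\ge0$ be a nonzero smooth function supported in $U$. Put $u_k=\bL_g^ku_0$ and $I_k=\int u_k$. By Proposition \ref{p:gap}(1),
\[
I_{k+1}\ge(1-\delta)I_k,\qquad\|u_{k+1}\|\le C_2I_k+\delta\|u_k\|.
\]
Thus $\limsup_k\|u_k\|/I_k\le C_2/(1-2\delta)$. Fix an even $k$ with $\|u_k\|\le3C_2I_k$, and choose $i$ with $\nu_i(u_k)\ge I_k/p$. The functional $\hat\nu$ of $T_{i,g}$ then satisfies
\[
\hat\nu(u_k)\ge I_k\big(1/p-3C_1C_2\delta\big)>0 .
\]

Let $V\subset O_i$ be open and nonempty, and take $\zeta$ as above, supported in $V$. By \eqref{e:pos}, and because $\lambda>1/2$,
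\[
\int\zeta\,T_{i,g}^ju_k=\lambda^j\hat\nu(u_k)\int\zeta\hat h+O(4^{-j})>0
\]
for all large $j$. The function $T^j_{i,g}u_k$ vanishes outside $g^{(k+2j)N}(U)$. So $V$ meets $g^t(U)$ for all large multiples $t$ of $2N$. This proves (b). \qed

\subsection{End of the Proof of the Main Theorem}\label{ss:end}

Let $f\in\cG$, and let $O_i$, $\tau$ and $\cV$ be as in Theorem \ref{t:irg}. Let $\cV'$ be the set of $g\in\cV$ such that
\[
\bigcup_{k\ge0}g^k(O_i)=M\qquad\text{for every }i.
\]
Since $M$ is compact and the maps are local diffeomorphisms, $\cV'$ is $C^1$ open. It contains every element of $\cV$ with dense pre-orbits. It is therefore enough to prove that each $g\in\cV'$ is topologically mixing.

Put
\[
Y_{i,t}=\bigcup_{k\ge0}g^{t+k\tau}(O_i),\qquad Z_{i,t}=\overline{Y_{i,t}}.
\]
The sets $Y_{i,t}$ are open. By (a) they depend only on $t$ modulo $\tau$, and $g(Z_{i,t})=Z_{i,t+1}$. Thus $g$ permutes the finite family $\{Z_{i,t}\}$ and preserves inclusions. It therefore sends minimal members to minimal members, and we can choose $i$ such that all the $Z_{i,t}$ are minimal.

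Suppose that $U=Y_{i,t}\cap Y_{i,t'}$ is nonempty. Since $g^\tau(U)\subset U$, property (b) shows that $\overline U$ contains some $O_l$, and hence $Z_{l,0}$. By minimality, $Z_{i,t}=Z_{l,0}=Z_{i,t'}$.

The open sets $Y_{i,t}$, for $0\le t<\tau$, cover the connected manifold $M$. So all the $Z_{i,t}$ coincide, and they are equal to $M$. As $M$ is a minimal member of the family, $Z_{l,t}=M$ for all $l$ and $t$.

Finally, let $U$ and $V$ be nonempty open sets, and let $O_l$ be given by (b) for $U$. For each $0\le t<\tau$ there is $k_t$ such that the open set $O_l\cap g^{-(t+k_t\tau)}(V)$ is nonempty. This set meets $g^{k\tau}(U)$ for all large $k$. Hence $g^{t+k\tau}(U)$ meets $V$ for every $t$ and all large $k$, and $g$ is topologically mixing. \qed

\begin{obs}
The proof uses less than density of the pre-orbits. Given $f\in\cG$, let $\varepsilon>0$ be such that each $O_i$ contains a ball of radius $2\varepsilon$. If all the pre-orbits of $f$ are $\varepsilon$-dense, then $f$ is $C^1$ robustly topologically mixing.
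\end{obs}

\section{Attractors, Robust Transitivity and Volume Expansion}\label{s:cor}

Without any hypothesis on pre-orbits, Theorem \ref{t:irg} describes the behavior of most orbits in the topological sense. The description holds for every map in $\cG$, including those that are only $C^1$.

\begin{coro}\label{c:att}
For every $g\in\cG$ there are finitely many compact sets $K_1,\dots,K_l$ such that:
\begin{enumerate}
\item $K_i$ is the closure of its interior, $g(K_i)=K_i$, and $g|_{K_i}$ is transitive;
\item the points whose forward orbit enters the interior of some $K_i$ form an open and dense subset of $M$.
\end{enumerate}
The number $l$ is locally bounded in the $C^1$ topology.
\end{coro}

\begin{proof}
Consider the $p$ sets $\overline{\bigcup_{k\geq 0}g^k(O_i)}$. Each is the closure of an open set, and is invariant by (a). Let $K_1,\dots,K_l$ be the minimal ones. By (b), the forward orbit of any nonempty open set is dense in a set that contains some $K_i$. This gives (2). If the open set lies in $K_j$, then $K_i\subset K_j$, so $K_i=K_j$ by minimality. This gives the transitivity in (1).
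\end{proof}

The Main Theorem can be restated as a dichotomy.

\begin{coro}\label{c:dich}
For a $C^1$ open and dense set of volume expanding maps $f$, either $f$ is $C^1$ robustly topologically mixing, or every map $C^1$-close to $f$ has a point whose pre-orbit is not dense.
\end{coro}

\begin{proof}
With the notation of section \ref{ss:end}, the first alternative holds on $\cV'$ and the second on $\cV\setminus\overline{\cV'}$. The union of these two open sets is dense in $\cV$.
\end{proof}

Lizana and Pujals proved that a $C^1$ robustly transitive local diffeomorphism that robustly has no dominated splitting is volume expanding \cite[Theorem 2]{LP}. Combining this with the Main Theorem gives a characterization.

\begin{coro}\label{c:iff}
Let $\mathcal N$ be the open set of $C^1$ local diffeomorphisms of $M$ that robustly have no dominated splitting. There is an open and dense subset of $\mathcal N$ in which a map with dense pre-orbits is $C^1$ robustly transitive if and only if it is volume expanding.
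\end{coro}

\begin{proof}
Take the union of $\mathcal N\cap\cG$ and of the set of maps in $\mathcal N$ that are not limits of volume expanding maps. On the first set apply the Main Theorem, and on the second the theorem just quoted.
\end{proof}

\section{Examples and Remarks}\label{s:ex}

\subsection{Example 1: The Exceptional Set Is Not Empty}
This example is taken from \cite{LP}. Let $f(x,y)=(2x,y+\omega)$ on $\mathbb T^2$, with $\omega$ irrational. This map expands area and has dense pre-orbits. It stops being transitive when $\omega$ is replaced by a rational number. So $f\notin\cG$, and the Main Theorem cannot hold for all volume expanding maps.

\subsection{Example 2: Some Hypothesis on Pre-orbits Is Needed}
Let $f(x,y)=(3x,\varphi(y))$, where $\varphi$ is a circle diffeomorphism with an attracting fixed point and $\varphi'>1/2$. Every map near $f$ expands area and has a trapping annulus, so none of them is transitive. Corollary \ref{c:att} still applies to an open and dense set of these maps.

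\subsection{A Remaining Question}
A trapping region forces the second alternative in Corollary \ref{c:dich}. We do not know whether the converse holds generically: \emph{does a generic volume expanding map without trapping regions have dense pre-orbits?} A positive answer, together with the Main Theorem, would make trapping regions the only robust obstruction to robust transitivity among volume expanding maps. It seems to require an analogue for non-invertible maps of the connecting lemma for pseudo-orbits \cite{BC}.

\begin{thebibliography}{BDP}

\bibitem[A1]{A} M. Andersson, \emph{Transitivity of conservative toral endomorphisms}, Nonlinearity 29 (2016), 1047--1055.

\bibitem[A2]{A2} M. Andersson, \emph{Stably ergodic endomorphisms with positive Lyapunov exponents}, arXiv:2610.17000.

\bibitem[ACS]{ACS} M. Andersson, P. D. Carrasco and R. Saghin, \emph{Non-uniformly hyperbolic endomorphisms}, Compos. Math. 161 (2025), 1313--1356.

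\bibitem[AR]{AR} M. Andersson and W. Ranter, \emph{Partially hyperbolic endomorphisms with expanding linear part}, arXiv:2302.12342.

\bibitem[BC]{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004), 33--104.

\bibitem[BDP]{BDP} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003), 355--418.

\bibitem[CP]{CP} S. Crovisier and R. Potrie, \emph{Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, arXiv:2607.04496.

\bibitem[DD]{DD} J. DeWitt and D. Dolgopyat, \emph{Conservative coexpanding on average diffeomorphisms}, arXiv:2503.06855.

\bibitem[HG]{HG} B. He and S. Gan, \emph{Robustly non-hyperbolic transitive endomorphisms on $\mathbb T^2$}, Proc. Amer. Math. Soc. 141 (2013), 2453--2465.

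\bibitem[KL]{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 141--152.

\bibitem[LLY]{LLY} A. Lasota, T.-Y. Li and J. A. Yorke, \emph{Asymptotic periodicity of the iterates of Markov operators}, Trans. Amer. Math. Soc. 286 (1984), 751--764.

\bibitem[LP]{LP} C. Lizana and E. Pujals, \emph{Robust transitivity for endomorphisms}, arXiv:1201.4806.

\bibitem[MY]{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem[PS]{PS} E. R. Pujals and M. Sambarino, \emph{A sufficient condition for robustly minimal foliations}, Ergodic Theory Dynam. Systems 26 (2006), 281--289.

\bibitem[T1]{T1} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001), 1011--1027.

\bibitem[T2]{T2} M. Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005), 37--132.

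\bibitem[T3]{T3} M. Tsujii, \emph{Virtually expanding dynamics}, arXiv:2203.16103.

\end{thebibliography}

\end{document}
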